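\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ko}{\mathbf{K}_0}
\DeclareMathOperator{\nh}{NH}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Invariant odd variables and baby Verma modules}
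\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N25, 16W25; Secondary: 20G42}
\keywords{Enhanced nilHecke algebras, $p$-dg algebras, baby Verma modules}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rizzo and Vaz that the $p$-dg enhanced
nilHecke algebras categorify a baby Verma module for small quantum $\slt$.
The derivation and the inclusions are read off from one change of variables,
and the action on the Grothendieck group is computed on the polynomial module.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

If $q^2$ is a root of unity of prime order $p$, one can impose the relations
$E^p=F^p=0$ on quantum $\slt$. The Verma module with generic highest weight
$\lambda$ then gives way to a module $M(\lambda)$ of rank $p$, known as a baby
Verma module~\cite[\S3.2]{AM}. Modules of this kind underlie the link invariants
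of Akutsu--Deguchi--Ohtsuki~\cite{ADO}.

\subsubsection*{Categorification}
For generic $q$, Naisse and Vaz~\cite{NV1,NV2} categorified Verma modules using
the enhanced nilHecke algebra $A_n$, obtained from the nilHecke algebra $\nh_n$
by adjoining odd generators $\omega_1,\dotsc,\omega_n$. At a prime root of unity
one works with the $p$-dg algebras of Khovanov~\cite{Kh} and Qi~\cite{Qi}, who
together equipped $\nh_n$ with $p$-differentials~\cite{KQ}. Rizzo and
Vaz~\cite{RV} combined the two constructions. Their main result has two parts.
\begin{enumerate}
\item The Khovanov--Qi derivation has an explicit extension to $A_n$. It is
$\Sy_n$-equivariant on the subalgebra generated by the $x_i$ and $\omega_i$,
kills $\omega_n$, commutes with explicit inclusions $A_n\hookrightarrow A_{n+1}$,
and is $p$-nilpotent in characteristic $p$.
\item Induction and twisted restriction along these inclusions make
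$\bigoplus_n\Ko(A_n)$ an integral form of $M(\lambda q^{-1})$.
\end{enumerate}

\subsubsection*{What this paper does}
We prove both parts (Theorems~\ref{thm:dif} and~\ref{thm:main}), for the same
derivation and the same inclusions. We quote only classical facts about
symmetric polynomials and divided differences, and the general formalism of
$p$-dg derived categories. Compared with the proof in~\cite{RV}, the only
earlier one we know, there are three simplifications.

The first is to start from invariant odd generators $\theta_j$, for which
$A_n=\nh_n\otimes\Lambda(\theta_1,\dotsc,\theta_n)$. These generators and this
decomposition are due to Naisse--Vaz~\cite{NV2} and
Appel--Egilmez--Hogancamp--Lauda~\cite{AEHL}. Rizzo and Vaz construct their
derivation on the $\omega_i$, verify its properties by a series of inductions,
and finally show that it kills the $\theta_j$. We take this last property as the
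definition. Nothing then remains to be checked on the odd generators, and a
product formula recovers the expressions of~\cite{RV}.

The second concerns $\Ko(A_n)$. We pass to the ring of invariants by ordinary
Morita equivalence, using the matrix description of~\cite[\S3]{KQ}, and then
induct on the $\lambda$-degree. This replaces the Jordan forms and cell
filtrations of~\cite[\S3.2]{RV}. It also avoids the appeal made there to the
arguments of~\cite{EQ} on positively graded $p$-dg algebras, which in general
need additional hypotheses~\cite{Qi2}.

The third is to evaluate the restriction functor on the polynomial module
instead of on $A_n$. The result is a tensor product whose cohomology is evident.
So we need no basis of $A_n$ over $A_{n-1}$, no filtration, and no cancellation
between subquotients.

Section~\ref{sec:rem} lists the facts we use. Sections~\ref{sec:dif}
and~\ref{sec:K} prove the two parts of the theorem. Section~\ref{sec:sl} recovers
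the action of the Lie algebra $\slt$ on $A_n$.

\subsubsection*{Loose ends}
We refer throughout to the arXiv version of~\cite{RV}. The twist used there in
the restriction functor is the correct one for right modules, and it must be
changed if one uses left modules with the same differential. We prove both
versions and explain the point in Remark~\ref{rem:sides}. As in~\cite{RV}, the
commutator relation is established only in the Grothendieck group.

\section{Reminders}\label{sec:rem}

The ground ring $\Bbbk$ is $\bZ$ or a field. Whenever $p$-dg structures are
involved, it is a field of characteristic $p>0$. All algebras and modules carry a
$q$-degree, a $\lambda$-degree and a parity. The corresponding upward shifts are
written $q$, $\lambda$ and $\Pi$, and $M^j$ is the part of $M$ in
$\lambda$-degree $j$. Put
\[
\bO_p=\bZ[q]/(1+q^2+\dotsb+q^{2p-2}),\qquad
\bO=\bO_p[\lambda^{\pm1}],\qquad
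[k]=q^{k-1}+q^{k-3}+\dotsb+q^{1-k}.
\]
For $0<k<p$ the element $[k]$ is a unit of $\bO_p$. Indeed, if $l>0$ and
$kl\equiv1\pmod p$, then
$q^{k-1}[k]\sum_{s=0}^{l-1}q^{2ks}=\sum_{s=0}^{kl-1}q^{2s}=1$.

\subsection{\texorpdfstring{$p$}{p}-dg derived categories}
A \emph{$p$-complex} is a graded vector space with an even operator $\dif$ of
degree $(2,0)$ such that $\dif^p=0$. Tensor products carry the differential
$\dif\otimes1+1\otimes\dif$. A $p$-complex is \emph{acyclic} if it is free over
$\Bbbk[\dif]/(\dif^p)$. This property passes to direct summands and to tensor
products with arbitrary $p$-complexes.

A \emph{$p$-dg algebra} $B$ is an algebra in the category of $p$-complexes, and
its $p$-dg modules are the left modules in that category. The triangulated
homotopy category is constructed from the abelian category of $p$-dg modules and
the operations $-\otimes V$, for $V$ a $p$-complex. Its quotient by the acyclic
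modules is the derived category $\cD(B)$, and the forgetful functor
$\cD(B)\to\cD(\Bbbk)$ is exact. We write $\Ko(B)$ for the Grothendieck group of
the compact objects of $\cD(B)$, with the convention $[\Pi M]=-[M]$. It is an
$\bO$-module. We use the following general facts, for which
see~\cite[\S\S4--8]{Qi} and~\cite[\S2]{KQ}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The compact objects form the thick subcategory generated by the
shifts of $B$. A $p$-complex is compact in $\cD(\Bbbk)$ if and only if it is the
direct sum of a finite-dimensional one and an acyclic one. The graded
superdimension of the first summand defines an $\bO$-linear map
$\chi\colon\Ko(\Bbbk)\to\bO$.
\item\label{H2} Short exact sequences give exact triangles. In particular, for
$V$ finite-dimensional, $M\otimes V$ is a finite iterated extension of shifts of
$M$, and $[M\otimes V]=\chi(V)[M]$ if $M$ is compact.
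\item\label{H3} We have
$\Hom_{\cD(B)}(B\otimes V,M)\cong\Hom_{\cD(\Bbbk)}(V,M)$.
\item\label{H4} A $p$-dg $(B',B)$-bimodule $X$ defines an exact functor
$X\otimes_B^{\mathbf L}-\colon\cD(B)\to\cD(B')$ commuting with shifts. On direct
summands of the modules $B\otimes V$ it is the ordinary tensor product.
\end{enumerate}

\subsection{NilHecke algebras and their enhancement}
Let $\Pol_n=\Bbbk[x_1,\dotsc,x_n]$, with $x_i$ even of degree $(2,0)$, and let
$\Sym_n=\Pol_n^{\Sy_n}$. If $(b_1,\dotsc,b_n)$ is a permutation of
$(0,\dotsc,n-1)$, then the monomials
\begin{equation}\label{eq:artin}
x_1^{m_1}\dotsm x_n^{m_n},\qquad 0\le m_r\le b_r,
\end{equation}
form a basis of $\Pol_n$ over $\Sym_n$. The nilHecke algebra
$\nh_n=\End_{\Sym_n}(\Pol_n)$ is generated by the $x_i$ and the divided
differences $T_i=(x_i-x_{i+1})^{-1}(1-s_i)$, which satisfy
$T_ix_i=1+x_{i+1}T_i$. See~\cite[\S2.5]{Man} and~\cite[Proposition~3.5]{La}.

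Let $R_n=\Pol_n\otimes\Lambda(\omega_1,\dotsc,\omega_n)$, where $\Lambda$ denotes
the exterior algebra and $\omega_i$ is odd of degree $(-2i,2)$. The permutation
action on $\Pol_n$ is extended to $R_n$ by
\[
s_i(\omega_i)=\omega_i+(x_i-x_{i+1})\omega_{i+1},\qquad
s_i(\omega_j)=\omega_j\quad(j\ne i).
\]
Put $Z_n=R_n^{\Sy_n}$. The \emph{enhanced nilHecke algebra} $A_n$ is the
endomorphism algebra of the right $Z_n$-module $R_n$. It contains $R_n$, acting
by left multiplication.

\section{The \texorpdfstring{$p$}{p}-dg structure on the enhanced nilHecke
algebra}\label{sec:dif}

\subsection{A change of variables}
Define $\theta_1,\dotsc,\theta_n\in R_n$ by the unitriangular system
\[
\omega_i=\sum_{j=i}^n e_{j-i}(x_{i+1},\dotsc,x_n)\,\theta_j ,
\]
where the $e_k$ are the elementary symmetric polynomials. Then $\theta_j$ is odd
of degree $(-2j,2)$, and $R_n=\Pol_n\otimes\Lambda_n$ with
$\Lambda_n=\Lambda(\theta_1,\dotsc,\theta_n)$. Let $z$ be the nilpotent
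$\Pol_n$-linear operator on $\bigoplus_j\Pol_n\theta_j$ given by
$z\theta_j=\theta_{j+1}$ for $j<n$ and $z\theta_n=0$. The system becomes
\begin{equation}\label{eq:prod}
\omega_i=(1+x_{i+1}z)\dotsm(1+x_nz)\,\theta_i .
\end{equation}

\begin{lem}\label{lem:tensor}
The $\theta_j$ are $\Sy_n$-invariant. Consequently
$Z_n=\Sym_n\otimes\Lambda_n$ and $A_n=\nh_n\otimes\Lambda_n$ as algebras.
\end{lem}

\begin{proof}
Let $\sigma_i$ be the automorphism of $\Pol_n\otimes\Lambda_n$ that exchanges
$x_i$ and $x_{i+1}$ and fixes the other $x_k$ and all the $\theta_j$.
By~\eqref{eq:prod} it fixes $\omega_j$ for $j\neq i$, and
\[
\sigma_i(\omega_i)-\omega_i=(x_i-x_{i+1})z\prod_{k>i+1}(1+x_kz)\,\theta_i
=(x_i-x_{i+1})\omega_{i+1}.
\]
Hence $\sigma_i=s_i$. This gives the formula for $Z_n$, and the one for $A_n$
follows because $\Pol_n$ is free of finite rank over $\Sym_n$.
\end{proof}

Let $\partial_r$ be the operator $\frac{\partial}{\partial x_r}\otimes1$ on
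$\Pol_n\otimes\Lambda_n$.

\begin{lem}\label{lem:partial}
We have
$\partial_r(\omega_i)=\sum_{j=i+1}^{r}\prod_{k=i+1}^{j-1}(x_k-x_r)\,\omega_j$.
\end{lem}

\begin{proof}
Both sides vanish for $i\ge r$. Put $y_i=(1+x_rz)^{-1}z\omega_i$. For $i<r$,
formula~\eqref{eq:prod} gives $\partial_r(\omega_i)=y_i$ and
$z\omega_i=(1+x_{i+1}z)\omega_{i+1}$. Therefore
$y_i=\omega_{i+1}+(x_{i+1}-x_r)y_{i+1}$. Iterate this relation, whose last term
vanishes when $i+1=r$.
\end{proof}

\subsection{The derivation and the inclusions}
Put $\delta=\sum_rx_r^2\partial_r$. For a linear form $g=\sum_rb_rx_r$, the
operator $\delta-g$ on $R_n$ is the sum of the commuting one-variable operators
\begin{equation}\label{eq:onevar}
x_r^2\partial_r-b_rx_r\colon\quad x_r^m\longmapsto(m-b_r)\,x_r^{m+1}.
\end{equation}
A product of $p$ consecutive integers is divisible by $p$. Hence, in
characteristic $p$,
\begin{equation}\label{eq:nil}
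(\delta-g)^p=\sum_r(x_r^2\partial_r-b_rx_r)^p=0
\qquad\text{if all }b_r\in\bF_p .
\end{equation}

The formulas in the next theorem are those of~\cite[\S2.3]{RV}.

\begin{thm}\label{thm:dif}
For each $a\in\Bbbk$ there is an even derivation $\dif=\dif_a$ of $A_n$, of
degree $(2,0)$, with
\begin{gather*}
\dif(x_i)=x_i^2,\qquad \dif(T_i)=a-(a+1)x_iT_i+(a-1)x_{i+1}T_i,\\
\dif(\omega_i)=\sum_{j=i+1}^n\ \sum_{r=j}^nx_r^2
\prod_{k=i+1}^{j-1}(x_k-x_r)\,\omega_j .
\end{gather*}
It kills $\omega_n$, and its restriction to $R_n$ is $\Sy_n$-equivariant. If
$\Bbbk$ has characteristic $p$ and $a\in\bF_p$, then $\dif^p=0$. There is an
injective homomorphism of graded algebras $\phi_n\colon A_n\to A_{n+1}$,
commuting with $\dif$, such that
\[
\phi_n(x_i)=x_i,\qquad\phi_n(T_i)=T_i,\qquad
\phi_n(\omega_i)=\omega_i-x_{n+1}\sum_{j=i+1}^{n+1}
\prod_{k=i+1}^{j-1}(x_k-x_{n+1})\,\omega_j .
\]
\end{thm}

\begin{proof}
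As in~\cite[\S3.1]{KQ}, choose $g=\sum_rb_rx_r$ with $b_r-b_{r+1}=a$ for all
$r<n$, and let $\dif$ be the commutator with $\delta-g$. On $R_n\subset A_n$ we
have $\dif=\delta$, which is equivariant by Lemma~\ref{lem:tensor}. It sends
$x_i$ to $x_i^2$ and kills every $\theta_j$, in particular $\theta_n=\omega_n$.
The formula for $\dif(\omega_i)$ is Lemma~\ref{lem:partial}.

Commuting $\delta$ with $(x_i-x_{i+1})T_i=1-s_i$ gives
$[\delta,T_i]=-(x_i+x_{i+1})T_i$. Since $g-ax_i$ is $s_i$-invariant,
\[
-[g,T_i]=a(T_ix_i-x_iT_i)=a+a(x_{i+1}-x_i)T_i .
\]
Adding these gives $\dif(T_i)$. In particular $\dif$ preserves $A_n$ and depends
only on $a$. If $a\in\bF_p$ we may take all $b_r\in\bF_p$, and then
$\dif^p=[(\delta-g)^p,-]=0$ by~\eqref{eq:nil}.

Let $\phi_n$ be the tensor product of the standard inclusion
$\nh_n\subset\nh_{n+1}$ and the inclusion $\Lambda_n\subset\Lambda_{n+1}$,
$\theta_j\mapsto\theta_j$. It commutes with $\dif$ because the values of $\dif$
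on $x_i$, $T_i$ and $\theta_j$ do not depend on $n$. The element
$\phi_n(\omega_i)$ is obtained from the expression~\eqref{eq:prod} for
$\omega_i\in R_{n+1}$ by deleting the factor $1+x_{n+1}z$. So it equals
$\omega_i-x_{n+1}\partial_{n+1}(\omega_i)$, and Lemma~\ref{lem:partial} gives
the last formula.
\end{proof}

\section{The Grothendieck group and the baby Verma module}\label{sec:K}

\subsection{The baby Verma module}
Fix a ring homomorphism $\bO_p\to\bC$, that is, a number $q$ whose square has
order $p$. For odd $p$, any primitive $p$th root of unity will do. As
in~\cite{RV}, the small quantum group $u_q(\slt)$ is generated by $E$, $F$ and
$K^{\pm1}$, subject to
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad
EF-FE=\frac{K-K^{-1}}{q-q^{-1}},\qquad E^p=F^p=0 .
\]
The baby Verma module $M(\lambda q^{-1})$ has a $\bC[\lambda^{\pm1}]$-basis
$m_0,\dotsc,m_{p-1}$. With $m_{-1}=m_p=0$, the action is
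\begin{equation}\label{eq:verma}
\begin{gathered}
Km_n=\lambda q^{-2n-1}m_n,\qquad Fm_n=m_{n+1},\\
(q-q^{-1})Em_n=[n](\lambda q^{-n}-\lambda^{-1}q^n)\,m_{n-1}.
\end{gathered}
\end{equation}

\subsection{The Grothendieck group of \texorpdfstring{$A_n$}{An}}
The following lemma adapts the usual construction of free resolutions over a
connected graded algebra. It works because $\dif$ preserves the
$\lambda$-degree.

\begin{lem}\label{lem:K}
Let $B$ be a $p$-dg algebra that is compact as a $p$-complex. Suppose that
$B^j=0$ for $j<0$ and that the unit $\Bbbk\to B^0$ is a quasi-isomorphism. Then
$\Ko(B)$ is a free $\bO$-module with basis $[B]$.
\end{lem}

\begin{proof}
By~\ref{H1}, compact $B$-modules are compact as $p$-complexes, so $\chi$ is
defined on $\Ko(B)$. The element $\chi(B)\in1+\lambda\bO_p[\lambda]$ is not a
zero divisor in $\bO$. It remains to show that $[B]$ generates.

Let $\cD_{>j}\subset\cD(B)$ consist of the modules $N$ such that $N^k$ is acyclic
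for all $k\le j$. Let $\cD_{\le j}$ consist of the modules with no nonzero
morphism in $\cD(B)$ to an object of $\cD_{>j}$. Both subcategories are thick;
the first decreases with $j$ and the second increases. If a $p$-complex $V$ is
concentrated in $\lambda$-degree $k$, then
$B\otimes V\in\cD_{>k-1}\cap\cD_{\le k}$ by~\ref{H3}. So by~\ref{H1} every
compact $M$ lies in $\cD_{>i}\cap\cD_{\le j}$ for some $i\le j$. We prove
$[M]\in\bO[B]$ by induction on $j-i$.

If $i=j$, the identity of $M$ is zero. Otherwise write $M^{i+1}$ as the direct
sum of a finite-dimensional $p$-complex $V$ and an acyclic one. By the hypotheses
on $B$, the action map $B\otimes V\to M$ is a quasi-isomorphism in
$\lambda$-degrees at most $i+1$. Its cone $C$ is therefore a compact object of
$\cD_{>i+1}\cap\cD_{\le j}$, and $[M]=\chi(V)[B]+[C]\in\bO[B]$.
\end{proof}

For the rest of this section $a=\pm1$. Put $g_n=\sum_{r=1}^nb_rx_r$, where
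\[
b_r=n-r\quad\text{if }a=1,\qquad\qquad b_r=r-1\quad\text{if }a=-1 .
\]
The \emph{polynomial module} is the $p$-dg $A_n$-module
$P_n=q^{-n(n-1)/2}R_n$ with differential $\delta-g_n$. By~\eqref{eq:onevar}, the
monomials~\eqref{eq:artin} span a subcomplex $U_n\subset P_n$. It has dimension
$n!$, and $\chi(U_n)=\chi(U_n^*)=[n]!$. Give $Z_n$ the differential $\delta$.
Lemma~\ref{lem:tensor} and the Leibniz rule yield the $p$-dg identifications
\begin{equation}\label{eq:matrix}
P_n=U_n\otimes Z_n,\qquad A_n=\End_\Bbbk(U_n)\otimes Z_n .
\end{equation}
In particular $A_n\cong P_n\otimes U_n^*$ as a left $p$-dg module.

We also read off from~\eqref{eq:onevar} that $p$ consecutive powers of $x_r$ span
an acyclic $p$-complex if the last exponent is congruent to $b_r$ modulo $p$.
This has two consequences:
\begin{enumerate}[label=(\alph*)]
\item\label{ac1} $x\Bbbk[x]$ is acyclic for the differential
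$x^2\frac{\partial}{\partial x}$;
\item\label{ac2} $U_n$ is acyclic for $n\ge p$, since it has a tensor factor with
$b_r=p-1$.
\end{enumerate}

\begin{prop}\label{prop:K}
If $n\ge p$, then $\cD(A_n)=0$. If $n<p$, then $P_n$ is a direct summand of
$A_n\otimes U_n$, we have $[A_n]=[n]!\,[P_n]$, and $\Ko(A_n)$ is a free
$\bO$-module with basis $[A_n]$.
\end{prop}

\begin{proof}
By~\eqref{eq:matrix}, the functor $N\mapsto U_n\otimes N$ is an equivalence from
$p$-dg $Z_n$-modules to $p$-dg $A_n$-modules, with inverse
$U_n^*\otimes_{\End_\Bbbk(U_n)}-$. It commutes with tensoring by $p$-complexes,
so it induces an exact equivalence of homotopy categories. For $n\ge p$ it shows,
by~\ref{ac2}, that every $p$-dg $A_n$-module is acyclic.

Let $n<p$. The maps $\Bbbk\to U_n^*\otimes U_n\to\Bbbk$ given by the identity
matrix and the trace commute with $\dif$, and their composite is $n!\ne0$. Thus
every $p$-dg module $N$ is a direct summand of $N\otimes U_n^*\otimes U_n$. In
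particular $P_n$ is a summand of $A_n\otimes U_n$. It also follows that $N$ is
acyclic if and only if $U_n\otimes N$ is. Our equivalence therefore descends to
an equivalence $\cD(Z_n)\cong\cD(A_n)$, which sends $Z_n$ to $P_n$.

By~\ref{ac1}, the part of $\Pol_n=\Bbbk[x]^{\otimes n}$ of positive degree is
acyclic. So is that of $\Sym_n$, which is a direct summand of it by averaging
over $\Sy_n$. Hence Lemma~\ref{lem:K} applies to $Z_n=\Sym_n\otimes\Lambda_n$,
and $[P_n]$ is a basis of $\Ko(A_n)$. Finally $[A_n]=[n]!\,[P_n]$ by~\ref{H2},
and $[n]!$ is a unit.
\end{proof}

\subsection{The functors}
Twisted restriction was used for $\nh_n$ in~\cite{KQ}. The twist we need is
\[
t_n=g_n-g_{n-1}=
\begin{cases}
x_1+\dotsb+x_{n-1}&\text{if }a=1,\\
(n-1)x_n&\text{if }a=-1.
\end{cases}
\]
Let $A_n^t$ be $A_n$, regarded as an $(A_{n-1},A_n)$-bimodule through
$\phi_{n-1}$, with differential
\[
\xi\longmapsto\dif(\xi)+t_n\xi=(\delta-g_{n-1})\circ\xi-\xi\circ(\delta-g_n).
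\]
The Leibniz rules hold because $t_n$ commutes with $\phi_{n-1}(A_{n-1})$. The
$p$th power vanishes by~\eqref{eq:nil}, since left and right composition commute.
So $A_n^t$ is a $p$-dg bimodule.

\begin{defn}
The endofunctors $\cF$, $\cE$ and $\cK$ of $\bigoplus_{n\ge0}\cD(A_n)$ are given
on $\cD(A_n)$ by
\[
\cF=A_{n+1}\otimes^{\mathbf L}_{A_n}-,\qquad
\cE=q^{2n-1}\lambda^{-1}\Pi\,A_n^t\otimes^{\mathbf L}_{A_n}-,\qquad
\cK=\lambda q^{-2n-1},
\]
with $\cE=0$ for $n=0$. We put $\Ko(A)=\bigoplus_{n\ge0}\Ko(A_n)$.
\end{defn}

\begin{prop}\label{prop:E}
For $0<n<p$ there is an isomorphism in $\cD(A_{n-1})$
\[
\cE(P_n)\cong\lambda q^{-n}P_{n-1}\oplus\lambda^{-1}q^{n}\Pi P_{n-1}.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:K} and~\ref{H4} we may use the ordinary tensor product.
Now $A_n^t\otimes_{A_n}P_n$ is $P_n$ with the differential $\delta-g_{n-1}$. As a
$p$-dg $A_{n-1}$-module this is
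\[
q^{1-n}P_{n-1}\otimes\Bbbk[x_n]\otimes\Lambda(\theta_n),
\]
where $A_{n-1}$ acts on the first factor and the other two have differentials
$x_n^2\partial_n$ and $0$. By~\ref{ac1} we may replace $\Bbbk[x_n]$ by $\Bbbk$.
It remains to substitute
$\Lambda(\theta_n)=\Bbbk\oplus q^{-2n}\lambda^2\Pi\Bbbk$ and apply the shift
$q^{2n-1}\lambda^{-1}\Pi$.
\end{proof}

\begin{thm}\label{thm:main}
The $\bO$-module $\Ko(A)$ is free with basis $[A_0],\dotsc,[A_{p-1}]$. The
functors $\cE$, $\cF$ and $\cK^{\pm1}$ preserve compact objects and, with
$[A_{-1}]=[A_p]=0$,
\begin{gather*}
[\cK(A_n)]=\lambda q^{-2n-1}[A_n],\qquad[\cF(A_n)]=[A_{n+1}],\\
[\cE(A_n)]=[n](\lambda q^{-n}-\lambda^{-1}q^n)\,[A_{n-1}]
\end{gather*}
for $0\le n<p$. The map $[A_n]\mapsto m_n$ is an isomorphism
\[
\bC\otimes_{\bO_p}\Ko(A)\cong M(\lambda q^{-1}),
\]
under which $\cK$, $\cF$ and $\cE$ act as $K$, $F$ and $(q-q^{-1})E$.
\end{thm}

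\begin{proof}
The first assertion is Proposition~\ref{prop:K}. By~\ref{H1}, it suffices to
check compactness on the modules $A_n$. This is clear for $\cK^{\pm1}$, and
$\cF(A_n)=A_{n+1}$. For $0<n<p$, the module $A_n\cong P_n\otimes U_n^*$ is a
finite iterated extension of shifts of $P_n$. So Proposition~\ref{prop:E} shows
that $\cE(A_n)$ is compact, with class
\[
[n]!\,(\lambda q^{-n}-\lambda^{-1}q^n)[P_{n-1}]
=[n](\lambda q^{-n}-\lambda^{-1}q^n)[A_{n-1}].
\]
Comparison with~\eqref{eq:verma} finishes the proof.
\end{proof}

\begin{rem}\label{rem:sides}
The formulas for $\cE$ and $\cF$ on $\Ko(A)$ are those of~\cite[\S3.3]{RV}, where
the scalars $\lambda^{\pm1}$ are left out of the notation for the ground ring.
That paper takes $a=1$ and the twist $(n-1)x_n$. The anti-automorphism of $A_n$
fixing all $x_i$, $T_i$ and $\theta_i$ commutes with the inclusions and exchanges
$\dif_1$ with $\dif_{-1}$. So our case $a=-1$ is the theorem for exactly these
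choices, on right modules. Our case $a=1$ is the theorem for the same $p$-dg
algebras on left modules.

On left modules the twist has to be changed. With $a=1$, $n=2$ and the twist
$x_2$, the module $A_2^t\otimes_{A_2}P_2$ would have differential
$\delta-x_1+x_2$. Its tensor factor $\Bbbk[x_2]$ is then a shift of
$x_2\Bbbk[x_2]$, which is acyclic by~\ref{ac1}. This would give $\cE(A_2)=0$,
contrary to the required formula when $p>2$.
\end{rem}

\section{The action of \texorpdfstring{$\slt$}{sl2}}\label{sec:sl}

The same variables give the Lie algebra action of~\cite[\S4]{RV}, which extends
that of Elias--Qi~\cite{EQsl} on $\nh_n$. The operators
$\ell_k=\sum_rx_r^{k+1}\partial_r$, for $k\ge-1$, act only on the first factor of
$R_n=\Pol_n\otimes\Lambda_n$. They therefore satisfy the Witt relations
$[\ell_k,\ell_m]=(m-k)\ell_{k+m}$. For $I\subset\{1,\dotsc,n\}$, write $\theta_I$
and $\omega_I$ for the corresponding ordered monomials.

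\begin{prop}
The derivations $\mathtt e=\dif$, $\mathtt f=[-\ell_{-1},-]$ and
$\mathtt h=[2\ell_0,-]$ define an action of $\slt$ on $A_n$. As $\slt$-modules,
$R_n=\bigoplus_I\Pol_n\theta_I$ and $A_n=\bigoplus_I\nh_n\theta_I$ are direct
sums of $2^n$ copies of $\Pol_n$ and of $\nh_n$, respectively.
\end{prop}

\begin{proof}
Commuting $\ell_{-1}$ and $\ell_0$ with $(x_i-x_{i+1})T_i=1-s_i$ gives
$\mathtt f(T_i)=0$ and $\mathtt h(T_i)=-2T_i$. So the three derivations preserve
$\Pol_n$ and $\nh_n$, and they kill $\Lambda_n$. The operators $\ell_1-g$,
$-\ell_{-1}$ and $2\ell_0$ satisfy the relations of $\slt$, except that
$[\ell_1-g,-\ell_{-1}]=2\ell_0-\sum_rb_r$. The scalar disappears on passing to
commutators.
\end{proof}

\begin{rem}
The difference $\omega_I-\theta_I$ is a $\Pol_n$-combination of lexicographically
larger $\theta_J$. Hence the filtrations of~\cite[\S4]{RV} consist of partial
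sums of the decompositions above, and they split. In particular $R_n$ and $A_n$
are weight modules, contrary to what is stated there. For example, when $n=2$ the
element $\omega_1=\theta_1+x_2\theta_2$ is a sum of vectors of weights $0$
and $2$.
\end{rem}

\end{document}
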